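# ℤ-polyregular functions via finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Douéneau-Tabot and Lopez proved that the growth rate of a ℤ-polyregular function is computable and equals the least number of free variables needed to define it. They also proved that first-order definability of these functions is decidable. This paper gives short proofs of both theorems.

We show that a function is definable with $k$ free variables exactly when its differences of order $k+1$ vanish modulo a finite congruence. Each theorem then comes from one change of this congruence. Deleting loops saves a variable, and passing to the largest aperiodic quotient yields first-order formulas. The results on residual transducers follow as corollaries.

## I. Introduction

Questions about the logical definability of languages are often settled by looking at congruences. Monadic second-order logic (MSO) corresponds to the congruences of finite index [4], and first-order logic (FO) to the aperiodic ones [9], [14].

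A quantitative version of this theory is developed by Colcombet, Douéneau-Tabot and Lopez in [5]. A formula $\varphi$ with free first-order variables defines a function $\#\varphi$, which maps a word to its number of satisfying valuations. Integer combinations of such functions are called *ℤ-polyregular*, and *star-free* when the formulas are first-order. The two main theorems of [5] solve membership problems.

- **Free variable minimization** [5, Theorem III.3]. A ℤ-polyregular function can be defined with $k$ free variables if and only if it is $\mathcal O(|w|^k)$, if and only if no pumping of $k+1$ factors witnesses growth of degree $k+1$.
- **First-order definability** [5, Theorems V.8 and V.13]. A ℤ-polyregular function is star-free if and only if iterating factors ultimately produces polynomials. No extra variables are needed in that case.

Both come with decision procedures and effective conversions. The first is proved using Simon's factorization forests, by classifying tuples of leaves according to their skeletons, dependencies and types. The second is deduced from the first by an induction over canonical machines, called residual transducers.

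The link between growth and number of variables goes back, in a non-effective form, to Schützenberger [13]. Its textbook proof relies on block-triangular representations and on finiteness theorems for matrix semigroups [3, Chapter 9]. For nonnegative coefficients, where nothing cancels, there is also an approach through the ambiguity of automata [6].

### Contributions

We reprove both theorems, including their algorithmic parts, without forests or matrices. The only results taken from the literature are the classical ones on regular languages recalled in Theorem II.2.

Extend $f$ linearly to integer combinations of words. We say that $f$ has *degree at most $k$ modulo* a congruence $\equiv$ when
$$f\big((u_0-v_0)\cdots(u_k-v_k)\big)=0\quad\text{whenever } u_i\equiv v_i \text{ for all } i.$$
This condition captures definability with $k$ free variables. Each membership problem then reduces to checking it for one explicit congruence, as shown in Table I.

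| Property of $f$ | Equivalent condition | Proved in |
|---|---|---|
| MSO-definable with $k$ variables | degree $\le k$ modulo some finite congruence $\equiv$ | Section II |
| FO-definable with $k$ variables | degree $\le k$ modulo some finite aperiodic congruence | Section II |
| MSO-definable with $k-1$ variables | degree $\le k-1$ modulo the loop congruence of $\equiv$ | Section III |
| FO-definable | degree $\le k$ modulo the aperiodic closure of $\equiv$ | Section V |

*Table I. In the last two rows, $\equiv$ is any congruence as in the first row.*

The two proofs are independent of each other. The first also applies to FO, and so gives the direct proof of first-order variable minimization whose existence is conjectured in [5, Section V-A]. The comparisons with rational series and word-to-word functions made in [5] are neither used nor revisited.

Several ingredients have a history.

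- Studying a series through the ideals on which it vanishes is the viewpoint of Reutenauer's syntactic algebras [11]. Our notion of degree is a coordinate-free counterpart of the triangular forms in [3], [13]. Nilpotent ideals coming from congruences, and their link with products of languages, are studied in [1].
- For the congruence with one class, we recover the classical polynomial maps. See [10] for groups and [2] for words.
- The telescoping identity (2) is the computation performed by the transducers of [5], which Lopez interprets as discrete integration [7].
- Our loops are those of the kernel category of Rhodes and Tilson [12]. Their additive behaviour (Lemma III.8) is close to Steinberg's argument for the Burnside problem in matrix semigroups [15].
- The plan of either pumping or lowering the degree by one is that of [5].

### Outline

Section II translates counting formulas into finite differences. Section III proves the minimization theorem, and Section IV derives the residual transducer. Section V decides star-freeness, using Section II only, and then recovers its characterization by transducers. Two routine proofs are given in the appendix.

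## II. ℤ-polyregular functions

This section recalls the logical definitions (Section II-A), restates them through finite differences (Section II-B), and draws two consequences (Section II-C).

We fix a finite alphabet $A$ and write $\varepsilon$ for the empty word. A congruence $\equiv$ on $A^*$ is *finite* if it has finitely many classes. Algorithms receive it as a morphism onto a finite monoid. Every finite congruence has an *exponent*, that is, an integer $N\ge1$ such that $x^N\equiv x^{2N}$ for all words $x$. It is *aperiodic* if there is $n$ such that $x^n\equiv x^{n+1}$ for all $x$. A deterministic automaton is *counter-free* if $\delta(q,x^m)=q$ with $m\ge1$ always implies $\delta(q,x)=q$.

### A. Counting valuations on finite words

Formulas are over the signature $(A,<)$, and their free variables are first-order. Let $\#\varphi(w)$ be the number of valuations that satisfy $\varphi$ in $w$.

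**Definition II.1** ([5]). For $k\ge0$, the class $\mathsf{ZPoly}_k$ (resp. $\mathsf{ZSF}_k$) consists of the integer linear combinations of functions $\#\varphi$, where $\varphi$ is an MSO (resp. FO) formula with at most $k$ free variables. The unions over all $k$ are $\mathsf{ZPoly}$ and $\mathsf{ZSF}$. By convention, $\mathsf{ZPoly}_{-1}=\mathsf{ZSF}_{-1}=\{0\}$.

Functions are given to algorithms as such combinations, so they can be evaluated on any word.

**Theorem II.2** ([4], [9], [14]). *A language is MSO-definable if and only if it is a union of classes of a finite congruence. It is FO-definable if and only if it is a union of classes of a finite aperiodic congruence, if and only if it is accepted by a counter-free finite automaton. All translations are effective.*

Summing over the suffixes of the input costs one variable, as checked in the appendix.

**Claim II.3.** *Let $k\ge0$, let $a\in A$, let $L$ be MSO-definable and let $g\in\mathsf{ZPoly}_{k-1}$. Then*
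$$w\mapsto\sum_{w=uav,\ u\in L}g(v)$$
*effectively belongs to $\mathsf{ZPoly}_k$. The same holds for FO and $\mathsf{ZSF}$.*

### B. Finite differences

Let $\mathbb Z\langle A\rangle$ be the ring of finite integer combinations of words. Its product extends concatenation, and its unit is $1=\varepsilon$. Every function $f\colon A^*\to\mathbb Z$ is extended linearly to this ring.

For a congruence $\equiv$, let $K_\equiv$ be the additive group generated by the differences $u-v$ with $u\equiv v$. It is a two-sided ideal. As usual, a product $IJ$ of ideals consists of the sums of products $pq$ with $p\in I$ and $q\in J$, and $I^0=\mathbb Z\langle A\rangle$.

**Definition II.4** (Degree). Let $k\ge-1$. A function $f$ has *degree at most $k$ modulo $\equiv$* if it vanishes on $K_\equiv^{k+1}$.

For $k=-1$ this means $f=0$. For $k\ge0$ it means that
$$f\big((u_0-v_0)\cdots(u_k-v_k)\big)=0\quad\text{whenever } u_i\equiv v_i\text{ for all } i. \tag{1}$$
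The property is preserved by increasing $k$, by refining $\equiv$, and by taking linear combinations of functions.

**Example II.5.** Degree at most $0$ means being constant on each class. The function $w\mapsto(-1)^{|w|}|w|$ has degree at most $1$ modulo the parity of the length. Indeed, the four words in the expansion of $(u_0-v_0)(u_1-v_1)$ have the same parity, and their signed lengths add up to zero.

For $p\in\mathbb Z\langle A\rangle$, let $p\triangleright f$ be the function $w\mapsto f(pw)$. For any map $w\mapsto\overline w$ from words to words such that $\overline\varepsilon=\varepsilon$, we have
$$f(w)=f(\overline w)+\sum_{w=uav,\ a\in A}\big((\overline u\,a-\overline{ua})\triangleright f\big)(v). \tag{2}$$
Indeed, the general term is $f(\overline u\,av)-f(\overline{ua}\,v)$, so the sum telescopes to $f(w)-f(\overline w)$.

**Proposition II.6** (Variables and degree). *Let $k\ge-1$. A function $f\colon A^*\to\mathbb Z$ is in $\mathsf{ZPoly}_k$ (resp. $\mathsf{ZSF}_k$) if and only if it has degree at most $k$ modulo some finite (resp. finite aperiodic) congruence.*

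*The congruence can be computed from the formulas. The formulas can be computed from $k$, the congruence and an algorithm evaluating $f$.*

*Proof.* The case $k=-1$ is trivial, so let $k\ge0$.

*From formulas to congruences.* Finite congruences, and finite aperiodic ones, are closed under finite intersections. We may therefore assume that $f=\#\varphi$, where $\varphi$ has $\ell\le k$ free variables.

Encode a valuation by marking each position with the set of variables sent to it. This gives a word over $A\times2^{\{1,\dots,\ell\}}$, and we identify $a\in A$ with the unmarked letter $(a,\varnothing)$. The encodings that satisfy $\varphi$ form a language definable in the same logic as $\varphi$. By Theorem II.2, it is a union of classes of a finite congruence, which is aperiodic in the FO case. Let $\equiv$ be the restriction of this congruence to $A^*$.

The left-hand side of (1) is a signed count of *configurations*. A configuration chooses, for each $0\le i\le k$, either the block $u_i$ with sign $+$ or the block $v_i$ with sign $-$. It also places the $\ell$ variables in the chosen blocks so that their concatenation satisfies $\varphi$. Its sign is the product of the signs of its blocks.

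Since $\ell<k+1$, some block carries no variable. Switch the choice made at the first such block. The formula remains satisfied because $u_i\equiv v_i$. This is a sign-reversing involution on configurations, so (1) holds.

*From congruences to formulas.* We argue by induction on $k$. Choose a representative in each class of $\equiv$, with $\varepsilon$ representing its own class, and let $\overline w$ be the representative of $w$. For a representative $r$ and a letter $a$, put
$$g_{r,a}=(ra-\overline{ra})\triangleright f.$$
Since $ra-\overline{ra}\in K_\equiv$, this function vanishes on $K_\equiv^k$. By induction it belongs to $\mathsf{ZPoly}_{k-1}$ (resp. $\mathsf{ZSF}_{k-1}$). Identity (2) now reads
$$f(w)=\sum_r f(r)\,\mathbf 1_{w\equiv r}+\sum_{r,a}\ \sum_{w=uav,\ u\equiv r}g_{r,a}(v).$$
Each class is definable in MSO (resp. FO) by Theorem II.2, and we conclude with Claim II.3. All steps in both directions are effective. ∎

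### C. Iterating factors and testing the degree

We first describe what happens when factors of the input are repeated.

**Lemma II.7** (Iteration). *Let $f$ have degree at most $k\ge0$ modulo $\equiv$, and let $w_1,\dots,w_\ell$ be words such that $w_i^n\equiv w_i^{n+1}$. For all words $\alpha_0,\dots,\alpha_\ell$, there is $P\in\mathbb Q[X_1,\dots,X_\ell]$ such that*
$$f(\alpha_0w_1^{X_1}\alpha_1\cdots w_\ell^{X_\ell}\alpha_\ell)=P(X_1,\dots,X_\ell)\quad\text{for all } X_1,\dots,X_\ell\ge n(k+1).$$

*Proof.* Put $m=n(k+1)$. For $X\ge m$, the binomial formula gives
$$w_i^X=\sum_{j\ge0}\binom{X-m}{j}\,w_i^m(w_i-1)^j.$$
The terms with $j>k$ are multiples of $(w_i^{n+1}-w_i^n)^{k+1}$. They lie in the ideal $K_\equiv^{k+1}$, on which $f$ vanishes, so they can be dropped. The coefficients of the other $k+1$ terms are polynomials in $X$. Substitute these sums for the $w_i^{X_i}$ and expand by linearity. ∎

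Next, it is enough to check (1) on words of bounded length. The appendix gives the bound, and hence the following lemma.

**Lemma II.8** (Degree test). *Given $f\in\mathsf{ZPoly}$, an integer $j\ge-1$ and a finite congruence, one can decide whether $f$ has degree at most $j$ modulo this congruence.*

## III. Free Variable Minimization and Growth Rate

We now show that a variable can always be saved, unless an explicit family of words makes the function grow too fast.

**Definition III.1.** A function $f$ is *$k$-pumpable* if there are words $\alpha_0,w_1,\alpha_1,\dots,w_k,\alpha_k$ and a real $C>0$ such that
$$|f(\alpha_0w_1^X\alpha_1\cdots w_k^X\alpha_k)|\ge CX^k\quad\text{for all large } X.$$

**Remark III.2.** In [5, Definition III.1] the exponents $X_1,\dots,X_k$ are independent, and the bound is written $\Omega(|X_1+\dots+X_k|^k)$. This has to be read as a lower bound along some sequence of tuples tending to infinity, and not at all large tuples. Indeed, [5, Example III.5] calls $2$-pumpable the function $a^pb^q\mapsto pq$, extended by zero, whose pumped values are $\mathcal O(X_1)$ once $X_2$ is fixed.

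For $k\ge1$, that notion follows from ours by taking the diagonal, and it excludes $|f(w)|=\mathcal O(|w|^{k-1})$. It thus lies between two conditions that the next theorem proves equivalent. Hence the theorem holds with either definition.

**Theorem III.3** (Free variable minimization). *For $f\in\mathsf{ZPoly}$ and $k\ge0$, these conditions are equivalent:*

1. *$f\in\mathsf{ZPoly}_k$;*
2. *$|f(w)|=\mathcal O(|w|^k)$;*
3. *$f$ is not $(k+1)$-pumpable.*

*One can compute the least such $k$, together with a definition of $f$ that uses at most $k$ free variables.*

The proof rests on the following refinement of a congruence.

**Definition III.4** (Loops). A *loop* of $\equiv$ is a triple of words $(u,x,v)$ such that $ux\equiv u$ and $xv\equiv v$. The *loop congruence* $\equiv^\circ$ is the least equivalence relation such that $uxv\equiv^\circ uv$ for every loop $(u,x,v)$.

If $(u,x,v)$ is a loop, then so is $(su,x,vt)$ for all words $s,t$. Hence $\equiv^\circ$ is indeed a congruence. By construction, $K_{\equiv^\circ}$ is additively generated by the differences $uxv-uv$ coming from loops.

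**Induction Step III.5.** *Let $k\ge1$, and let $f$ have degree at most $k$ modulo a finite congruence $\equiv$. Then either $f$ has degree at most $k-1$ modulo $\equiv^\circ$, or $f$ is $j$-pumpable for all $1\le j\le k$.*

**Example III.6.** Over $\{a,b\}$, let $f(w)$ be the number of factors $ab$ minus the number of factors $ba$. It has degree at most $1$ modulo the congruence that records the first and last letters. For a loop $(u,x,v)$, the value $f(uxv-uv)$ is the same signed count taken on the cyclic word $x$, which is zero. So the first alternative holds, although each of the two counts is unbounded.

We need two facts about loops. Every long word contains one, and repeating one has a linear effect modulo $K_\equiv^2$.

**Lemma III.7.** *If $\equiv$ has $n$ classes, then every word is $\equiv^\circ$-equivalent to a word of length less than $n^2$. In particular, $\equiv^\circ$ is finite.*

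*Proof.* A word of length at least $n^2$ can be cut into a prefix and a suffix in more than $n^2$ ways. So two cuts $(u,xv)$ and $(ux,v)$, with $x\ne\varepsilon$, give the same pair of classes. Then $(u,x,v)$ is a loop. Delete $x$ and repeat. ∎

**Lemma III.8.** *For every loop $(u,x,v)$ and every $X\ge0$,*
$$ux^Xv-uv\ \in\ X\,(uxv-uv)+K_\equiv^2.$$

*Proof.* We have $ux^i\equiv u$ for all $i$, and $xv\equiv v$. Moreover,
$$ux^Xv-uv-X(uxv-uv)=\sum_{i=0}^{X-1}(ux^i-u)(xv-v).\qquad∎$$

*Proof of Induction Step III.5.* Suppose that $f$ does not vanish on $K_{\equiv^\circ}^k$. Then there are loops $(u_i,x_i,v_i)$, for $1\le i\le k$, whose differences $d_i=u_ix_iv_i-u_iv_i$ satisfy
$$c:=f(d_1\cdots d_k)\ne0.$$
We claim that, for all $X_1,\dots,X_k\ge0$,
$$f\Big(\prod_{i=1}^k\big(u_ix_i^{X_i}v_i-u_iv_i\big)\Big)=c\,X_1\cdots X_k. \tag{3}$$
By Lemma III.8, the $i$-th factor is $X_id_i+e_i$, where $d_i\in K_\equiv$ and $e_i\in K_\equiv^2$. In the expanded product, every term that contains some $e_i$ lies in $K_\equiv^{k+1}$, on which $f$ vanishes. This proves (3).

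Fix $1\le j\le k$ and an exponent $N$ of $\equiv$. In (3), take $X_i=NX$ for $i\le j$, and $X_i=1$ for $i>j$. Expanding the product expresses $cN^jX^j$ as a signed sum of $2^k$ functions of the form
$$X\mapsto f(\alpha_0w_1^X\alpha_1\cdots w_j^X\alpha_j),\qquad w_i\in\{\varepsilon,x_i^N\}.$$
Since $w_i\equiv w_i^2$, each of them is a polynomial for large $X$, by Lemma II.7. One of these polynomials must have degree at least $j$, so $f$ is $j$-pumpable. ∎

*Proof of Theorem III.3.* A formula with $\ell$ free variables has at most $|w|^\ell$ valuations, which gives 1 ⇒ 2. The pumped words have length $\mathcal O(X)$, which gives 2 ⇒ 3.

For 3 ⇒ 1, let $d\ge0$ be least such that $f\in\mathsf{ZPoly}_d$, and suppose that $d>k$. By Proposition II.6, $f$ has degree at most $d$ modulo a finite congruence $\equiv$. As $\equiv^\circ$ is finite and $d$ is minimal, the same proposition shows that $f$ does not have degree at most $d-1$ modulo $\equiv^\circ$. By Induction Step III.5, $f$ is $(k+1)$-pumpable.

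For the algorithm, suppose that $f$ is given with $d\ge1$ variables, and compute a congruence $\equiv$ by Proposition II.6. Lemma III.7 gives a computable bound $B$ on the number of classes of $\equiv^\circ$. If $f\in\mathsf{ZPoly}_{d-1}$, then $f$ is not $d$-pumpable, so it has degree at most $d-1$ modulo $\equiv^\circ$.

We therefore run the test of Lemma II.8, for degree $d-1$, on the finitely many congruences with at most $B$ classes. If all tests fail, then $d$ is minimal. Otherwise, Proposition II.6 produces a definition with $d-1$ variables, and we repeat. ∎

**Remark III.9** (First-order minimization). If $x^n\equiv x^{n+1}$, then $(x^n,x,x^n)$ is a loop, so $x^{2n}\equiv^\circ x^{2n+1}$. Hence $\equiv^\circ$ is aperiodic whenever $\equiv$ is. Restricted to aperiodic congruences, the proof above establishes Theorem III.3 with $\mathsf{ZSF}$ in place of $\mathsf{ZPoly}$. This proves [5, Corollary V.10] directly.

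## IV. Residual Transducers

Residual transducers are not needed for our decision procedures. They do appear in the full statement of [5, Theorem V.13], so we explain how they arise from identity (2).

Let $\mathcal H$ be a set of functions $A^*\to\mathbb Z$. An *$\mathcal H$-transducer* is a complete deterministic finite automaton $(Q,q_0,\delta)$ with labels $\lambda\colon Q\times A\to\mathcal H$ and outputs $F\colon Q\to\mathbb Z$. It computes the function
$$w\mapsto F(\delta(q_0,w))+\sum_{w=uav,\ a\in A}\lambda(\delta(q_0,u),a)(v). \tag{4}$$
Let $\mathsf{Res}(f)=\{u\triangleright f: u\in A^*\}$ be the set of *residuals* of $f$. Write $g\sim_j h$ when $g-h\in\mathsf{ZPoly}_j$.

**Definition IV.1** ([5]). A *$k$-residual transducer* of $f$ is a $\mathsf{ZPoly}_{k-1}$-transducer computing $f$ in which:

- the set of states is $\mathsf{Res}(f)/{\sim_{k-1}}$;
- each word $w$ leads from $q_0$ to the class of $w\triangleright f$;
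- each label is an integer combination of residuals of $f$.

**Claim IV.2.** *Let $f$ have degree at most $k\ge0$ modulo a finite congruence $\equiv$.*

*(a) For every $p\in\mathbb Z\langle A\rangle$, the function $p\triangleright f$ has degree at most $k$ modulo $\equiv$.*

*(b) If $u\equiv v$, then $u\triangleright f\sim_{k-1}v\triangleright f$.*

*Proof.* Item (a) holds because $pK_\equiv^{k+1}\subseteq K_\equiv^{k+1}$. For (b), the function $(u-v)\triangleright f$ vanishes on $K_\equiv^k$, so Proposition II.6 applies. ∎

**Proposition IV.3.** *For $k\ge0$, every $f\in\mathsf{ZPoly}_k$ has a $k$-residual transducer, and one can be computed.*

*Proof.* Take $\equiv$ from Proposition II.6. By Claim IV.2(b), one word from each class of $\equiv$ suffices to obtain all elements of $\mathsf{Res}(f)/{\sim_{k-1}}$, so this set is finite. By Claim IV.2(a) and Proposition II.6, each class $\mathsf{ZPoly}_j$ is effectively closed under residuals. Hence the class of $ua\triangleright f$ depends only on $a$ and on the class of $u\triangleright f$. This defines the automaton.

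For each state, choose a word leading to it, with $\varepsilon$ for the initial state. Let $\overline w$ be the word chosen for the state reached by $w$. Give the state with chosen word $r$ the output $f(r)$ and the labels $(ra-\overline{ra})\triangleright f$. These labels belong to $\mathsf{ZPoly}_{k-1}$, because $ra$ and $\overline{ra}$ reach the same state. By (2), the transducer computes $f$.

For $k\ge1$, Theorem III.3 decides $\sim_{k-1}$ and provides formulas for the labels. For $k=0$, use Lemma II.8 with $j=-1$. ∎

## V. Star-free ℤ-polyregular functions

Saving a variable required a finer congruence. To obtain first-order formulas we use a coarser one (Section V-A). The description by counter-free transducers is then a corollary (Section V-B).

### A. Deciding star-freeness

**Definition V.1** ([5]). A function $f$ is *ultimately $1$-polynomial* if there is a threshold $M$ with the following property. For all $\ell$ and all words $\alpha_0,w_1,\alpha_1,\dots,w_\ell,\alpha_\ell$, some polynomial of $\mathbb Q[X_1,\dots,X_\ell]$ agrees with $f(\alpha_0w_1^{X_1}\alpha_1\cdots w_\ell^{X_\ell}\alpha_\ell)$ whenever $X_1,\dots,X_\ell\ge M$.

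**Theorem V.2** (First-order definability). *For $k\ge0$ and $f\in\mathsf{ZPoly}_k$, these conditions are equivalent:*

1. *$f\in\mathsf{ZSF}$;*
2. *$f$ is ultimately $1$-polynomial;*
3. *for all words $u,x,v$, the map $X\mapsto f(ux^Xv)$ is a polynomial for large $X$;*
4. *$f\in\mathsf{ZSF}_k$.*

*They are decidable. When they hold, one can compute a first-order definition of $f$ with at most $k$ free variables.*

Condition 3 is obtained in [5, Section V-B] by way of eigenvalues. Here it is the hypothesis of the key lemma.

Let $\equiv$ be a finite congruence with exponent $N$. Its *aperiodic closure* $\approx$ is the least equivalence relation that contains $\equiv$ and all pairs $(ux^Nv,\,ux^{N+1}v)$. It is a finite aperiodic congruence. It is computed by identifying $s^N$ with $s^{N+1}$ for each $s$ in the finite monoid $A^*/{\equiv}$, which gives the largest aperiodic quotient of that monoid.

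**Lemma V.3.** *Let $f$ have degree at most $k\ge0$ modulo a finite congruence $\equiv$, and let it satisfy condition 3 of Theorem V.2. Then $f$ has degree at most $k$ modulo $\approx$.*

*Proof.* Put $K=K_\equiv$ and $J=K_\approx$. We replace the factors of $K^{k+1}$ by $J$ one at a time. Precisely, we show by induction on $0\le i\le k+1$ that $f$ vanishes on $J^iK^{k+1-i}$. The case $i=0$ is the hypothesis, and the case $i=k+1$ is the conclusion.

Assume the statement for some $i\le k$. Fix $p\in J^i$ and $q\in K^{k-i}$, and let $g(w)=f(pwq)$. We know that $g$ vanishes on $K$, and we must show that it vanishes on $J$.

Fix words $u,x,v$ and consider the sequence $X\mapsto g(ux^Xv)$. It is periodic from $X=N$ on, because $g$ is constant on the classes of $\equiv$. It is also a polynomial for large $X$, because it is a finite linear combination of sequences $X\mapsto f(u'x^Xv')$. A bounded polynomial is constant, so by periodicity the sequence is constant from $X=N$ on. Thus
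$$g(ux^{N+1}v-ux^Nv)=0.$$
These differences and $K$ together generate $J$ additively, so $g$ vanishes on $J$. ∎

*Proof of Theorem V.2.* The implications 4 ⇒ 1 and 2 ⇒ 3 are immediate.

For 1 ⇒ 2, Proposition II.6 shows that $f$ has degree at most some $d\ge0$ modulo an aperiodic congruence. Choose $n$ such that $x^n$ and $x^{n+1}$ are congruent for all $x$. Lemma II.7 gives condition 2 with $M=n(d+1)$.

For 3 ⇒ 4, compute a finite congruence $\equiv$ modulo which $f$ has degree at most $k$. By Lemma V.3, $f$ has degree at most $k$ modulo the aperiodic congruence $\approx$. Hence $f\in\mathsf{ZSF}_k$ by Proposition II.6.

It follows that $f$ is star-free if and only if it has degree at most $k$ modulo $\approx$. Lemma II.8 decides this, and Proposition II.6 produces the formulas. ∎

**Example V.4.** Let $f(w)=(-1)^{|w|}|w|$, with the parity congruence of Example II.5. Its aperiodic closure has a single class, and
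$$f\big((a-1)^2\big)=f(aa)-2f(a)+f(\varepsilon)=4\ne0.$$
So $f$ is not star-free.

### B. Relationship with residual transducers

The next statement supplies the remaining items of [5, Theorem V.13].

**Corollary V.5.** *For $k\ge0$ and $f\in\mathsf{ZPoly}_k$, the conditions of Theorem V.2 are effectively equivalent to each of the following:*

5. *every $k$-residual transducer of $f$ is counter-free and has its labels in $\mathsf{ZSF}_{k-1}$;*
6. *some counter-free $\mathsf{ZSF}_{k-1}$-transducer computes $f$.*

*Proof.* For 4 ⇒ 5, let $f$ have degree at most $k$ modulo a finite congruence such that $x^n\equiv x^{n+1}$ for all $x$. In a $k$-residual transducer every state is reachable, and congruent words reach the same state by Claim IV.2(b). So if $\delta(q,x^m)=q$ with $m\ge1$, then
$$q=\delta(q,x^{mn})=\delta(q,x^{mn+1})=\delta(q,x).$$
Each label has the form $p\triangleright f$, so it is star-free by Claim IV.2(a) and Proposition II.6. It also lies in $\mathsf{ZPoly}_{k-1}$. Hence it effectively lies in $\mathsf{ZSF}_{k-1}$, by Theorem V.2 if $k\ge1$ and trivially if $k=0$.

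The implication 5 ⇒ 6 follows from Proposition IV.3.

For 6 ⇒ 4, the languages $\{u:\delta(q_0,u)=q\}$ are effectively FO-definable by Theorem II.2. Group the terms of (4) by state and letter, and apply Claim II.3. ∎

## VI. Outlook

Both membership problems have been reduced to one test, namely whether a function vanishes on a power of the ideal of a congruence. Two questions are left open by this approach.

**Complexity.** The algorithms above were chosen for the brevity of their proofs. Minimization searches through all congruences of a given size, and the bound on that size grows exponentially each time a variable is removed. We do not know how large the congruences really need to be.

**Nonnegative coefficients.** It is conjectured in [5] that a function of $\mathsf{ZSF}$ which is a nonnegative combination of MSO counts is also a nonnegative combination of FO counts. The commutative case is settled in [8]. Our argument does not address this conjecture, since the differences in (2) can be negative even when $f$ is not.

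## Appendix: Proofs of Section II

### A. Proof of Claim II.3

If $k=0$, then $g=0$ and there is nothing to prove. Otherwise, by linearity, assume that $g=\#\psi$, where $\psi$ has free variables $y_1,\dots,y_\ell$ with $\ell\le k-1$. Let $\theta$ be a sentence defining $L$, and let $z$ be a fresh variable. Write $\theta^{<z}$ and $\psi^{>z}$ for the formulas obtained by restricting all quantifiers to the positions before $z$ and after $z$, respectively. The required function counts the valuations of
$$a(z)\ \wedge\ \theta^{<z}\ \wedge\ \psi^{>z}(y_1,\dots,y_\ell)\ \wedge\ \bigwedge_{i=1}^{\ell}z<y_i.$$
This formula has $\ell+1\le k$ free variables. It is first-order when $\theta$ and $\psi$ are. ∎

### B. Proof of Lemma II.8

Let $\equiv'$ be the congruence to be tested. By Proposition II.6, compute $k\ge0$ and a finite congruence $\equiv$ such that $f$ vanishes on the ideal $I=K_\equiv^{k+1}$. After intersecting the two congruences, we may assume that $\equiv$ refines $\equiv'$. Let $n$ be the number of classes of $\equiv$, and call a word *short* if its length is less than $n(k+1)$.

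We claim that every word $w$ is equal, modulo $I$, to an integer combination of short words from its own $\equiv$-class, with coefficients summing to $1$.

If $w$ is not short, write $w=u_0\cdots u_k$ with $|u_i|\ge n$ for all $i$. Two distinct prefixes of $u_i$ are congruent, so $u_i\equiv v_i$ for some strictly shorter word $v_i$. The product $(u_0-v_0)\cdots(u_k-v_k)$ lies in $I$, and its coefficients sum to $0$. One of its terms is $w$, and all the others involve strictly shorter words congruent to $w$. The claim follows by induction on $|w|$.

In particular, $f=0$ if and only if $f$ vanishes on short words. This settles the case $j=-1$.

Now let $j\ge0$ and $u\equiv'v$. By the claim, $u-v$ is equal modulo $I$ to a combination of short words from a single $\equiv'$-class, with coefficients summing to $0$. This is an integer combination of differences of $\equiv'$-equivalent short words. Since $I$ is an ideal on which $f$ vanishes, $f$ has degree at most $j$ modulo $\equiv'$ if and only if
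$$f\big((u_0-v_0)\cdots(u_j-v_j)\big)=0$$
for all short words $u_i\equiv'v_i$. This takes finitely many evaluations of $f$. ∎
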